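# A Proof of Trion Superfluidity in Perforated Kagome Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the phase fluctuations of bosons on a Kagome lattice with a π flux through each triangle and a periodic array of holes. The holes may remove an arbitrarily small fraction of the sites. All remaining bonds are identical and have the Villain form. We prove that this system is a trion superfluid at every sufficiently low temperature. The one-boson and two-boson correlations decay exponentially, while the three-boson correlation follows a power law whose exponent we determine up to an exponentially small error. We also prove that the superfluid stiffness is nonzero, and that one third of a flux quantum costs only a bounded free energy.

---

A π flux through every triangle makes the lowest band of the Kagome lattice flat. At high density the best condensates in this band are the three-colorings, in which neighboring sites take different phases among $0,\pm2\pi/3$. You, Chen, Sun and Zhai [1] argued that thermal mixing of the colorings destroys the coherence of $e^{i\theta}$ and preserves that of $e^{3i\theta}$. They called the result a trion superfluid. A similar picture had been developed for Kagome magnets and wire networks [2–5].

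Both halves of this argument are delicate. In the equal-weight ensemble of colorings the single-boson correlation decays only as a power [2,7], so its fate at positive temperature depends on small corrections. The trion order, in turn, must survive vortices of charge $1/3$. The strongest evidence so far is numerical, from tensor networks [6,7].

In this letter we prove both halves for Kagome lattices with holes. We obtain three results.

**(1)** At every temperature, the correlation of $m$ bosons decays exponentially unless $3$ divides $m$. The correlation length is bounded uniformly in temperature.

**(2)** At low temperature the trion correlation lies between two power laws, whose exponents differ by an exponentially small amount.

**(3)** At the same temperatures the system is superfluid, and a flux $2\pi/3$ costs a bounded free energy.

Multi-boson phases have been proved before in ferromagnetic models with a dominant pair-hopping term [8,9]. Those proofs use Ginibre inequalities, which frustration destroys. In rhombus arrays, pairing is enforced by a local symmetry [10]. Here each bond energy has a single minimum, and there is no local symmetry. To our knowledge this is the first proof of a trion superfluid in such a setting.

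The proof has two restrictions. It needs the holes, and it treats the classical Villain model. The intact Kagome lattice, the cosine coupling and the quantum Hamiltonian of Ref. [1] remain open.

***Lattice and Model.*** The Kagome lattice is a triangular array of *stars*. Each star is a hexagon with its six triangles, and adjacent stars share one tip. We delete a star by removing its six inner sites and any site left isolated. We consider two patterns.

- The lattice $\mathcal L_0$ is obtained by deleting one of the three sublattices of stars. It keeps $7/9$ of the sites and is a honeycomb of stars. We call each remaining star a *block* and its three shared tips *ports*.
- For $\mathcal L_\ell$, draw on the array of stars a honeycomb whose edges are straight rows of $2\ell+1$ steps. In the triangular Voronoi cell of each vertex, keep the stars on the three half-edges and the stars at least $n_0+1$ steps from the sides of the cell. Here $n_0$ is an absolute constant fixed below, and $\ell\gg n_0$. The kept stars form a block with three ports, each at the end of a single file of $n_0$ stars. The deleted fraction is $O(1/\ell)$.

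In both cases the blocks form a honeycomb, whose faces we call *holes*. The other faces are the triangles and the *inner faces* of the blocks.

The Boltzmann weight is

$$
\prod_{\langle ij\rangle}\ \sum_{n\ \mathrm{odd}} e^{-\frac\beta2(\theta_j-\theta_i-\pi n)^2},\qquad \beta=J/T. \tag{1}
$$

This is the Villain form [11] of the energy $J\sum\cos(\theta_i-\theta_j)$ used for the trion phase in Ref. [1]. It is also the London model of a wire network with half a flux quantum per triangle. Its ground states are the three-colorings.

The sample is a rhombus of the honeycomb of blocks. The phases of the ports on its rim range freely over $0,\pm2\pi/3$. Below, $c$ and $K$ denote positive constants that depend only on the lattice and may change from line to line. They never depend on $\beta$ or on the sample size.

Let $G_m=\langle e^{im(\theta_x-\theta_y)}\rangle$, and let $D\ge1$ be the distance between the blocks of $x$ and $y$ in their honeycomb. Result (1) states that for all $\beta>0$,

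$$
|G_m|\le 3\,(1-3^{-5})^{\lfloor (D-1)/5\rfloor}\qquad(3\nmid m). \tag{2}
$$

Let $R_{xy}$ be the resistance between $x$ and $y$ when each bond is a unit resistor and the rim ports are shorted. Result (2) states that for $\beta$ above a threshold $\beta_0$, which depends on the lattice,

$$
e^{-(9/2\beta+e^{-c\beta})R_{xy}}\le G_3\le e^{-(9/2\beta)R_{xy}}. \tag{3}
$$

Result (3) is stated in Eqs. (17) and (18).

In the infinite lattice $R_{xy}$ grows logarithmically with $r=|x-y|$. On $\mathcal L_0$, star–triangle transformations reduce a block to three arms of resistance $\frac13+\frac49=\frac79$. A honeycomb of unit resistors has resistance $(\sqrt3/\pi)\ln r+O(1)$. Hence $R_{xy}=(14\sqrt3/9\pi)\ln r+O(1)$, and the trion exponent on $\mathcal L_0$ is

$$
\eta=\frac{7\sqrt3}{\pi}\frac TJ+O(e^{-cJ/T}).
$$

***Phonons, Vortices and Colors.*** We first separate three kinds of fluctuation exactly. The curl of a bond variable is its counterclockwise sum around a face, and $\omega=e^{2\pi i/3}$.

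On each triangle let $\tau=\operatorname{curl}n$, which is odd. On its counterclockwise bonds put

$$
k=\tfrac12(3n-\tau),\qquad E=\nabla\theta-\tfrac{2\pi}3k .
$$

The three integers $k$ sum to zero and are all congruent to $\tau$ mod 3. Conversely, any such $k$ and odd $\tau$ determine odd integers $n$. Since $\nabla\theta-\pi n=E-\pi\tau/3$, the triangle has weight $\exp(-\frac\beta2\sum E^2-\frac{\pi^2\beta}{6}\tau^2)$.

Let $\sigma\in\mathbb Z_3$ be the common residue of the three $k$. Up to a constant, the sum over $\tau$ gives a factor $u(\sigma)$ with

$$
u(\pm1)=1,\qquad u(0)=b=\frac{\sum_j e^{-\pi^2\beta(6j+3)^2/6}}{\sum_j e^{-\pi^2\beta(6j+1)^2/6}} .
$$

A periodized Gaussian is smallest at half its period, so $0<b\le1$. Also $b\to0$ as $\beta\to\infty$. For $\kappa=k \bmod 3$, write $u(\kappa)$ for the product of these factors. We set $u(\kappa)=0$ if $\kappa$ is not constant around some triangle.

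Join every rim port by a *lead* to one outer vertex of phase $0$. On a lead we set $E=0$ and leave $k$ free, which reproduces the boundary condition. The graph now lies on a sphere, and the leads cut the exterior into *rim holes* of bounded size. The charges $q=\operatorname{curl}k$ are integers that vanish on triangles and sum to zero. A unit charge is a $1/3$ vortex. We have

$$
\operatorname{curl}E=-\tfrac{2\pi}3q,\qquad \operatorname{curl}\kappa\equiv q\pmod 3 .
$$

Any $(E,\kappa)$ that obeys these relations comes from exactly one $(\theta,k)$. Indeed, $\kappa$ has an integer lift with curl $q$, unique up to three times a gradient. That freedom is used up by placing each $\theta_i$ in $[0,2\pi)$.

Decompose $E=\nabla\varphi+E_q$ orthogonally, with $\varphi=0$ on the rim. The phonon field $\varphi$ is Gaussian and independent of $(q,\kappa)$. Given $q$, the variable $\kappa$ has weight $u(\kappa)$. The charges have weight

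$$
e^{-\frac{2\pi^2\beta}{9}(q,Cq)}\,\mathcal Z(q),\qquad 
\mathcal Z(q)=\sum_{\operatorname{curl}\kappa\equiv q}u(\kappa). \tag{4}
$$

Here $C$ is the inverse of $\operatorname{curl}\operatorname{curl}^{T}$ on neutral charges, with the leads omitted. The weight (4) is even in $q$.

Take a path $P$ from $y$ to $x$ and decompose its indicator as $1_P=I+\operatorname{curl}^T\alpha$. The gradient part $I$ is the unit electric current, so $\|I\|^2=R_{xy}$. We have $\theta_x-\theta_y=E(P)+\frac{2\pi}3k(P)$, and integrating over $\varphi$ gives

$$
G_m=e^{-m^2R_{xy}/2\beta}\,\big\langle e^{-2\pi i m(q,\alpha)/3}\,\omega^{m\kappa(P)}\big\rangle . \tag{5}
$$

This proves the upper bound in Eq. (3).

***Color Fluctuation and Single-Boson Disorder.*** We now show that the colors are disordered for every fixed $q$. Choose $\kappa^0$ with $\operatorname{curl}\kappa^0\equiv q$ and write $\kappa=\kappa^0+\nabla\chi$, with a color $\chi_i\in\mathbb Z_3$ on each site. Summing over the colors inside a block gives a table $Q(\chi_1,\chi_2,\chi_3)$ of its port colors. It is invariant under a common shift of the three colors.

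We claim that

$$
Q=Q^{0}+Q^{12}+Q^{23}+Q^{31}+Q^{123}, \tag{6}
$$

where all terms are nonnegative and shift invariant, $Q^0$ is constant, and $Q^{ij}$ depends only on $\chi_i-\chi_j$. Moreover, the ratios $p_{ij}=(Q^{ij}+Q^{123})/Q$ satisfy, for distinct $i,j,l$,

$$
p_{ij}\le\tfrac23,\qquad p_{ij}+p_{il}\le1 . \tag{7}
$$

This property is preserved by nonnegative linear combinations of tables. It holds whenever $\max Q\le2\min Q$, with $Q^0=\min Q$ and $Q^{123}=Q-Q^0$.

Consider first a star of $\mathcal L_0$. Let $x_i$ be the value of $\sigma$ on the triangle that carries port $i$, and $y_i$ its value on the triangle between ports $i$ and $i+1$. The sum of $\kappa$ from port $i$ to port $i+1$ is $d_i=y_i-x_i-x_{i+1}$. It equals $\chi_{i+1}-\chi_i$ plus a constant, so $d_1+d_2+d_3$ is fixed. Thus

$$
Q=\sum_{x\in\mathbb Z_3^3}\ \prod_{i=1}^3u(x_i)\,u(d_i+x_i+x_{i+1}).
$$

Expand each factor as $u(\sigma)=b+(1-b)[\sigma\ne0]$, where brackets denote an indicator. It then suffices to treat the tables that count the triples $x$ when some of the six variables are *restricted* to be nonzero and the rest are *free*. Up to symmetry there are three cases.

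(a) *All six variables are restricted.* The condition $y_i\neq0$ forces $x_i=x_{i+1}$ if $d_i=0$. Otherwise it forbids $x_i=x_{i+1}=d_i$. For $\sum d_i\equiv0$, counting gives

$$
Q=2+2\,[d=\pm(1,1,1)], \tag{8}
$$

so $\max Q=2\min Q$. For $\sum d_i\equiv1$, the counts are $1,3,3$ on the permutations of $(1,0,0)$, $(-1,-1,0)$, $(1,1,-1)$. Therefore

$$
Q=1+\textstyle\sum_i[d_i=-1]+[d\text{ is a permutation of }(1,1,-1)].
$$

The corresponding triples of ratios are $(0,0,0)$, $(\frac13,\frac13,0)$ and $(\frac13,\frac13,\frac23)$, which obey Eq. (7). Reversing all signs covers $\sum d_i\equiv-1$.

(b) *The variable $y_3$ is free.* Fix $x_2$. The number of choices of $x_1$ is $1+[x_2=-d_1]$ if both $x_1$ and $y_1$ are restricted, and is constant otherwise. The analogous statement holds for $x_3$. If either number is constant, then $\max Q\le2\min Q$. If neither is constant and $x_2$ is free, then $Q=5+[d_1=d_2]$. In the remaining case

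$$
Q=2+[d_1\ne0]+[d_2\ne0]+[d_1=d_2\ne0],
$$

and all $p_{ij}\le2/5$.

(c) *All $y_i$ are restricted and $x_1$ is free.* There are $1+[d_1+x_2=d_3+x_3]$ choices of $x_1$. If $x_2$ or $x_3$ is free, the number of allowed pairs $(x_2,x_3)$ does not depend on $d$, so $\max Q\le2\min Q$. If both are restricted, then $Q=4$ for $d_2\neq0$ and $Q=2+2[d_1=d_3]$ for $d_2=0$.

For $\mathcal L_\ell$, consider a star in one of the single files. The sum of $\kappa$ between its opposite tips is $-\sigma_1+\sigma_2+\sigma_3-\sigma_4$, and its charge fixes $\sum_j\sigma_j$. Each of $\sigma_2+\sigma_3$ and $\sigma_5+\sigma_6$ takes all three values with nonzero $\sigma$'s. So every entry of the table between the two tips lies between $1$ and $81$. After normalization, a convolution of $n_0$ such tables tends to a constant as $n_0\to\infty$, uniformly in $q$ and $\beta$. We fix $n_0$ so that every block has $\max Q\le1.1\min Q$. This proves the claim.

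We now use a cluster representation of Edwards–Sokal type [12]. In each block other than those of $x$ and $y$, select one term of Eq. (6) and join the ports named in its superscript. In each of the two remaining blocks, join all sites. Given the selection, shifting the colors of one connected cluster preserves the weight. For $3\nmid m$, the conditional average of $\omega^{m\kappa(P)}$ therefore vanishes unless $x$ and $y$ are connected.

Given the colors, the selections are independent, and a block joins ports $i$ and $j$ with probability $p_{ij}$. A connection requires a self-avoiding path of blocks that makes at least $D-1$ turns, each through joined ports. By Eq. (7), the left and right weights at any turn are bounded by two numbers in $[\frac13,\frac23]$ that sum to one. Use these numbers as the turning probabilities of a random walk.

Five successive left turns close a hexagon, and they have probability at least $3^{-5}$. The walk is thus self-avoiding with probability at most $(1-3^{-5})^{\lfloor(D-1)/5\rfloor}$. There are three first steps, so Eq. (5) gives Eq. (2).

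We record one more fact about a block with no inner charge, where we may take $\kappa^0=0$. At $b=0$, Eq. (8) gives the isolated-block averages

$$
\langle\omega^{\chi_1-\chi_2}\rangle=-\tfrac1{11},\qquad\langle\omega^{\chi_1+\chi_2+\chi_3}\rangle=\tfrac2{11}.
$$

On $\mathcal L_\ell$ both averages have modulus at most $\frac1{10}$, because $\max Q\le1.1\min Q$. So for large $\beta$, on all our lattices,

$$
|\langle\omega^{\chi_i-\chi_j}\rangle|\le\tfrac1{10}\quad(i\ne j),\qquad|\langle\omega^{\chi_1+\chi_2+\chi_3}\rangle|\le\tfrac15 . \tag{9}
$$

***Vortex Binding.*** The remaining results rest on one estimate. Let $\beta$ be large. Let $f$ be a real function on faces and $Y$ a bond variable with $\operatorname{curl}^Tf\equiv Y \pmod{2\pi}$. We will show that

$$
\langle\cos(q,f)\rangle\ge\exp\!\big(-e^{-c\beta}\|Y\|^2\big). \tag{10}
$$

Taking $f=-2\pi\alpha$ and $Y=2\pi I$ in Eq. (5) then gives the lower bound in Eq. (3).

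We start from the expansion of Fröhlich and Spencer [13], in the form of Theorem 1.6 of Ref. [14]. Let $\Lambda\subset\mathbb Z^2$ be a square with free boundary, and $C_\Lambda$ its Green function. Let $M_j\ge0$ be integer cutoffs. There are absolute constants $\beta_1,c_1>0$ such that, for $\beta'<\beta_1$ and all real $g$,

$$
\sum_{\substack{q\ \rm neutral\\ |q_j|\le M_j}}e^{-(q,C_\Lambda q)/2\beta'+i(q,g)}
=\mathbb E\prod_{\rho\in\mathcal N}\big[1+z_\rho\cos\big(\psi_\rho+(\rho,g)\big)\big].
$$

Here $\mathbb E$ is a probability average, independent of $g$, over finite families $\mathcal N$ and real numbers $z_\rho,\psi_\rho$. The members of $\mathcal N$ are neutral integer densities with disjoint supports. If $\rho$ has diameter $r_\rho$, then

$$
|z_\rho|\le\exp\!\big[-(c_1/\beta')\big(\|\rho\|_2^2+\log_2(r_\rho+1)\big)\big].
$$

To apply this, choose $\Lambda$ with a fixed large number of sites per unit cell of the rhombus. Map it, cell by cell, onto the nontriangular faces. Mark one preimage of each face, and take $M_j=M$ on marked sites and $M_j=0$ elsewhere.

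The form $(q,Cq)$ is the least energy of a flow with sources $q$ on the dual graph. Each dual edge can be rerouted along a path of bounded length in $\Lambda$, with bounded overlap. Hence $(q,C_\Lambda q)\le K(q,Cq)$. For $1/\beta'=4\pi^2\beta/9K$, the exponent in Eq. (4) therefore exceeds $(q,C_\Lambda q)/2\beta'$ by a nonnegative quadratic form. This excess is produced by averaging over a Gaussian shift of $g$, which we absorb into the $\psi_\rho$.

Comparing Fourier coefficients in $g$, we find that for every function $\Psi$ of the charges,

$$
\sum_{|q|\le M}e^{-\frac{2\pi^2\beta}9(q,Cq)}\Psi(q)=\mathbb E\!\!\sum_{s\in\{0,\pm1\}^{\mathcal N}}\!\!\Psi\Big(\sum_\rho s_\rho\rho\Big)\prod_\rho\Big(\frac{z_\rho}2\Big)^{|s_\rho|}e^{is_\rho\psi_\rho}. \tag{11}
$$

On the right, each $\rho$ has been carried to the faces by our map. All bounds below are uniform in $M$, which is sent to infinity at the end.

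Let $N_\rho=\|\rho\|_1$, computed on $\Lambda$, and let $F_\rho$ be the image of the support of $\rho$. Call $\rho$ *near* a block $B$ if $F_\rho$ comes within distance $Kr_\rho$ of $B$. Since supports are disjoint, only $O(r^2)$ densities of diameter $r$ are near $B$. Also $N_\rho\le\|\rho\|_2^2$. For any fixed $K$ and large $\beta$, this gives

$$
\sum_{\rho\ {\rm near}\ B}|z_\rho|^{1/2}\,e^{KN_\rho}\,r_\rho^2\le e^{-c\beta}. \tag{12}
$$

Write $\Xi(\psi)$ for the sum over $s$ in Eq. (11) when $\Psi=\mathcal Z$. Without frustration $\mathcal Z$ would be constant, and $\Xi$ would be a product of positive factors. Here even its positivity needs proof.

***Domain Walls and Trion Order.*** Impose the constraint in Eq. (4) on each hole $H$ by a Fourier sum over $h_H\in\mathbb Z_3$. Summing over $\kappa$ on the leads makes $h$ constant on the rim holes. By neutrality we may take this constant to be zero.

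A block $B$ then contributes $\sum u(\kappa)\,\omega^{\sum_Hh_H\kappa(\partial H\cap B)}$, where $\kappa$ runs over the configurations in $B$ with the prescribed inner charges. The three sums $\kappa(\partial H\cap B)$ add up to minus the total inner charge. Choose one hole adjacent to $B$ and give its value of $h$ to all inner faces of $B$. Dropping a positive constant, we obtain

$$
\mathcal Z(q)=\sum_h\omega^{-(q,h)}\prod_Bw_B(h,q). \tag{13}
$$

The factor $w_B$ depends only on the inner charges of $B$ and on the differences of $h$ among its three holes. It equals $1$ when all of these vanish, and always $|w_B|\le K_0$ for a constant $K_0\ge1$. Without inner charges, Eq. (9) bounds $|w_B|$ by $\frac1{10}$ if $h$ takes two values around $B$, and by $\frac15$ if it takes three.

The links across which $h$ jumps form a subgraph of the honeycomb of blocks, with degrees $2$ and $3$. A *wall* $\gamma$ is a connected component of this subgraph together with its jumps. It defines a function $h_\gamma$ that vanishes on the rim, and $h=\sum_\gamma h_\gamma$. Every family of walls with no common block occurs exactly once.

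Let $|\gamma|\ge6$ be the number of blocks of $\gamma$. Let $v(\gamma)$ be the product over these blocks of $\frac1{10}$ for degree $2$ and $\frac15$ for degree $3$. Explore a wall from a given block $B$. The choices at $B$ have total weight $\frac3{10}+\frac15=\frac12$. Each later block is entered by a known link, so its choices have total weight $\frac2{10}+\frac15=\frac25$. One jump determines all the others. Walls of size $n$ through $B$ thus have total weight at most $\frac52(\frac25)^n$, and

$$
\sum_{\gamma\ni B}v(\gamma)e^{|\gamma|/5}\le\frac52\sum_{n\ge6}\Big(\frac25e^{1/5}\Big)^n<0.07 . \tag{14}
$$

A wall with $h_\gamma\ne0$ on a given face passes within distance $O(|\gamma|)$ of that face. The sum of $v(\gamma)e^{|\gamma|/5}$ over such walls is therefore at most a constant $K_1$.

We now expand in walls and vortices together. An *atom* is a wall or a signed density $\pm\rho$. Assign each inner face to its block and each hole to an adjacent block, so that $\pm\rho$ occupies at most $N_\rho$ blocks. Two atoms *touch* in either of two cases:

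- they share a block;
- one is a wall $\gamma$, the other is $\pm\rho$, and $h_\gamma$ is not constant on $F_\rho$.

In the second case the wall must enclose some faces of $F_\rho$ and not others. A wall that merely lies between distant charges of $\rho$ does not touch it. This is why the power-law decay of $z_\rho$ will suffice.

Inserting Eq. (13) gives $\Xi=\sum_SW(S)$, a sum over sets of atoms. The weight is zero if $S$ contains two walls with a common block, or both signs of one $\rho$. Otherwise

$$
W(S)=\omega^{-(q,h)}\prod_Bw_B(h,q)\prod_{\pm\rho\in S}\tfrac12z_\rho e^{\pm i\psi_\rho},
$$

where $h$ and $q$ are the sums of the walls and of the densities in $S$. By neutrality, $(\rho,h_\gamma)=0$ when $\rho$ and $\gamma$ do not touch. Hence $W$ factorizes over the connected components of $S$ under touching. We call the connected sets *polymers*.

Put

$$
v(\pm\rho)=|z_\rho|^{1/2}(10K_0)^{N_\rho},\qquad a(\pm\rho)=(K_1+1)N_\rho,\qquad a(\gamma)=|\gamma|/10 .
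$$

Extend $v$ to sets multiplicatively and $a$ additively. Then $|W(S)|\le v(S)\prod_{\pm\rho\in S}|z_\rho|^{1/2}$, so each density keeps a spare factor $|z_\rho|^{1/2}$. For every atom $\xi$ and large $\beta$,

$$
\sum_{\xi'\ {\rm touching}\ \xi}v(\xi')e^{2a(\xi')}\le a(\xi). \tag{15}
$$

To check this for a wall, note that every density touching it is near one of its blocks. Equations (12) and (14) then bound the sum by $(0.07+2e^{-c\beta})|\gamma|$. For a density, the sum is at most $(0.07+K_1+2e^{-c\beta})N_\rho$.

Bound the sum over polymers by a sum over their spanning trees. Induction on the depth of the tree, using Eq. (15), gives

$$
\sum_{S\ni\xi}v(S)e^{a(S)}\le v(\xi)e^{2a(\xi)}.
$$

A second use of Eq. (15) gives $\sum_{S'\ {\rm touching}\ S}v(S')e^{a(S')}\le a(S)$. This is the Kotecký–Preiss condition [15]. It implies that $\Xi\ne0$, and that $\ln\Xi$ is an absolutely convergent sum over clusters of polymers. Each term is a combinatorial coefficient times a product of weights $W$. With $v$ in place of $W$, the clusters containing a polymer $S$ have total absolute weight at most $v(S)e^{a(S)}$. Those containing an atom $\xi$ therefore have total absolute weight at most $v(\xi)e^{2a(\xi)}$.

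Reversing the signs of all densities conjugates $W$. The sum $\sum_S\lambda^{|S|}W(S)$ is thus real for $0\le\lambda\le1$. It never vanishes there and equals $1$ at $\lambda=0$. We conclude that $\Xi(\psi)>0$ for all $\psi$.

Next replace $\psi_\rho$ by $\psi_\rho+t\delta_\rho$. Suppose a cluster contains densities $\rho_1,\dots,\rho_\nu$, counted with multiplicity. It acquires the phase $\exp(it\sum_i\pm\delta_{\rho_i})$, so two derivatives in $t$ give a factor at most $\nu\sum_i\delta_{\rho_i}^2$. For large $\beta$, the product of its spare factors is at most $4^{1-\nu}|z_{\rho_i}|^{1/2}$ for each $i$. Since $\nu^24^{1-\nu}\le1$ and $2v(\rho)e^{2a(\rho)}\le1$, we obtain

$$
\big|\partial_t^2\ln\Xi(\psi+t\delta)\big|\le\sum_\rho|z_\rho|^{1/2}\delta_\rho^2 .
$$

The arithmetic–geometric mean inequality then yields

$$
\tfrac12\big[\Xi(\psi+\delta)+\Xi(\psi-\delta)\big]\ge\Xi(\psi)\exp\Big(-\tfrac12\sum_\rho|z_\rho|^{1/2}\delta_\rho^2\Big). \tag{16}
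$$

Finally, pair the positive and negative unit charges of $\rho$ by dual paths of length $O(r_\rho)$. This gives an integer bond variable $k_\rho$ with $\operatorname{curl}k_\rho=\rho$ and $\|k_\rho\|_2\le KN_\rho r_\rho$. Take $\delta_\rho=(k_\rho,Y)$, which equals $(\rho,f)$ mod $2\pi$. The density $\rho$ is near every block that $k_\rho$ visits. The Cauchy–Schwarz inequality and Eq. (12) therefore give

$$
\sum_\rho|z_\rho|^{1/2}\delta_\rho^2\le e^{-c\beta}\|Y\|^2 .
$$

By Eq. (11), the average of the left side of Eq. (16), divided by $\mathbb E\,\Xi(\psi)$, tends to $\langle\cos(q,f)\rangle$ as $M\to\infty$. This proves Eq. (10), and with it Eq. (3).

At small $\beta$ the bond weights are nearly constant, and the usual high-temperature expansion makes $G_3$ decay exponentially. A phase transition thus separates the trion superfluid from the normal phase.

***Superfluid Response and Detection.*** Add a vector potential $A$ with no flux through the triangles. This replaces $E$ by $E-A$. Let $Z(A)$ be the partition function. The gradient part of $A$ is absorbed by $\varphi$, leaving the transverse part $A_T=\operatorname{curl}^Tg$. Then

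$$
-\partial_t^2\ln Z(tA)\big|_{t=0}=\beta\|A_T\|^2-\big(\tfrac{2\pi\beta}3\big)^2\langle(q,g)^2\rangle .
$$

Equation (10) with $f=tg$ and $t\to0$ gives $\langle(q,g)^2\rangle\le2e^{-c\beta}\|A_T\|^2$. Hence

$$
(1-e^{-c\beta})\,\beta\|A_T\|^2\le-\partial_t^2\ln Z(tA)\big|_{t=0}\le\beta\|A_T\|^2 . \tag{17}
$$

At all wavelengths, the stiffness keeps its phonon value up to an exponentially small correction. In particular, the quadratic response to opposite fluxes through two holes $H,H'$ grows with the logarithm of their distance.

Now let these two fluxes be exactly $\pm2\pi/3$. They can be absorbed into $q$, which replaces $\mathcal Z(q)$ by $\mathcal Z(q-1_H+1_{H'})$. By Eq. (13), each wall acquires the phase $\omega^{h_\gamma(H)-h_\gamma(H')}$. Call the new sum $\Xi'$. All the bounds on the weights still hold.

Only clusters with a wall enclosing $H$ or $H'$ change, so $|\ln(\Xi'/\Xi)|\le4K_1$. The clusters made of walls alone have a real sum, by the symmetry $h\to-h$. The others carry a spare factor, so the imaginary part of $\ln(\Xi'/\Xi)$ is $O(e^{-c\beta})$. Taking the real part of $\Xi'$ and averaging gives

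$$
\big|\ln\big[Z(A)/Z(0)\big]\big|\le K, \tag{18}
$$

uniformly in the distance between the holes and in the sample size.

These results have direct signatures. For atoms, Eq. (2) shows that the time-of-flight momentum distribution has no Bragg peak, although the system is superfluid by Eq. (17). In a superconducting network the bosons are Cooper pairs, and Eq. (18) says that the condensate admits fluxes $h/6e$ at bounded cost. Wire networks [4] and the recently proposed arrays of three-terminal junctions [16] both allow holes to be patterned by design.

---

[1] Y.-Z. You, Z. Chen, X.-Q. Sun, and H. Zhai, Phys. Rev. Lett. **109**, 265302 (2012); arXiv:1207.4795.

[2] D. A. Huse and A. D. Rutenberg, Phys. Rev. B **45**, 7536 (1992).

[3] V. B. Cherepanov, I. V. Kolokolov, and E. V. Podivilov, arXiv:cond-mat/9603115.

[4] K. Park and D. A. Huse, Phys. Rev. B **64**, 134522 (2001).

[5] S. E. Korshunov, Phys. Rev. B **65**, 054416 (2002).

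[6] F.-F. Song and G.-M. Zhang, Phys. Rev. B **108**, 014424 (2023); Chin. Phys. Lett. **42**, 037401 (2025).

[7] T.-Y. Lin and G.-M. Zhang, arXiv:2610.41161.

[8] C.-E. Pfister, Commun. Math. Phys. **86**, 375 (1982).

[9] F. Plaga, arXiv:2608.04972.

[10] B. Douçot and J. Vidal, Phys. Rev. Lett. **88**, 227005 (2002).

[11] J. Villain, J. Phys. (Paris) **36**, 581 (1975). For the separation of phonons from vortices see also J. V. José, L. P. Kadanoff, S. Kirkpatrick, and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).

[12] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[13] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[14] V. Kharash and R. Peled, arXiv:1711.04720. We apply their Theorem 1.6 with the single-site weights $\lambda_j(\phi)=\sum_{|n|\le M_j}e^{in\phi}$.

[15] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986). We use the form in S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Theorem 5.4.

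[16] A. Manesco and K. Flensberg, arXiv:2611.23390.
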